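\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\def\Exp{\mathbf{E}}
\def\Pr{\mathbf{P}}
\def\one{\mathbf{1}}

\title{A short proof for Jaeger-type orientations\\ of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An orientation of a $d$-regular graph is a $p$-orientation if all of its in-degrees belong to $\{p,d-p\}$. Greenhill, Isaev and Lewis gave a condition under which a random $d$-regular graph has no $p$-orientation with high probability and, for $p\leq 4$, a condition under which it has one. We give a short proof of their theorem. It still uses small subgraph conditioning, but the $(4p+1)$-dimensional optimisation in the second moment is replaced by one beta integral and a comparison of two quartic polynomials.
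\end{abstract}

\section{Introduction}\label{s:introduction}

The orientations studied here come from a conjecture of Jaeger~\cite{jaeger}, whose case $p=1$ is equivalent to Tutte's 3-flow conjecture.

\begin{conjecture}
For each positive integer $p$, the edges of any $4p$-edge-connected $(4p+1)$-regular graph can be oriented so that all in-degrees belong to $\{p,3p+1\}$.
\end{conjecture}

Han, Li, Wu and Zhang~\cite{HLWZ} disproved this for every $p\geq 3$, but it does hold for typical graphs. Write $\mathcal{G}_{n,d}$ for a uniformly random $d$-regular graph on $[n]=\{1,\ldots,n\}$. Throughout, $d$ and $p$ are fixed and $n\to\infty$ through even integers, and ``a.a.s.''\ means ``with probability $1-o(1)$''. The conclusion of Jaeger's conjecture was shown to hold a.a.s.\ in $\mathcal{G}_{n,4p+1}$ by Pra{\l}at and Wormald~\cite{PW} for $p=1$, by Delcourt, Huq and Pra{\l}at~\cite{DHP} for $p=2$, and by Alon and Pra{\l}at~\cite{AP} for large $p$.

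Greenhill, Isaev and Lewis~\cite{GIL} allowed $d$ and $p$ to vary separately. They call an orientation of a $d$-regular graph a \emph{$p$-orientation} if all of its in-degrees belong to $\{p,d-p\}$. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1.3]{GIL}}]\label{thm:main}
Fix integers $d\geq 3$ and $p\geq 1$.
\begin{itemize}
\item[\emph{(i)}] When $\binom{d}{p}\leq 2^{d/2-1}$, a.a.s.\ no $p$-orientation of $\mathcal{G}_{n,d}$ exists.
\item[\emph{(ii)}] When $p\leq 4$ and
\begin{equation}\label{eq:condition}
\big((d-2p)^2-d\big)^2<d^2(d-1),
\end{equation}
a.a.s.\ a $p$-orientation of $\mathcal{G}_{n,d}$ exists.
\end{itemize}
\end{theorem}

Taking $d=4p+1$ in (ii) gives the first four cases of the random version of Jaeger's conjecture.

\begin{corollary}\label{cor:jaeger}
For $1\leq p\leq 4$, a.a.s.\ $\mathcal{G}_{n,4p+1}$ has an orientation with all in-degrees in $\{p,3p+1\}$.
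\end{corollary}

The corollary was also obtained by Li, Li and Liu (see the account in~\cite[Section~1]{jafari}), and Jafari~\cite{jafari} has recently extended it to every $p$. Jafari's paper uses the existing second moment calculations as input for degrees $9$, $13$ and $17$, and for the pair $(d,p)=(6,1)$.

Like~\cite{PW,DHP,GIL}, we apply the small subgraph conditioning method to the number $Y$ of $p$-orientations in the configuration model. The difficulty lies in the second moment. In~\cite{GIL} it is a sum over $4p+1$ parameters, evaluated by Laplace's method. This needs a Hessian determinant and a global maximisation, including a boundary analysis, which is completed by separate computations for five pairs $(d,p)$. The other pairs are then deduced from~\cite{PW,DHP} and from theorems on Hamilton cycles, perfect matchings and contiguity.

None of these steps is needed here. We record only the number of edges on which two orientations agree. A beta integral then reduces the second moment to a comparison of $(1+t^2)^{d/2}$ with an even polynomial $g(t)$ on $[-1,1]$. The coefficients of $g$ are sums of squares, so it is enough to know the first two of them and the value $g(1)$. We use only standard facts about the configuration model and the small subgraph conditioning theorem, and all the arithmetic specific to $p\leq 4$ is in Lemma~\ref{lem:range}.

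Several ingredients have precedents. The first moment calculation is that of~\cite{GIL}, where the limiting constants in Lemmas~\ref{lem:cycles} and~\ref{lem:second} were also found. Adler and Haber~\cite{AH} reduce the second moment of the number of $k$-factors to a sum over one overlap parameter, which they evaluate by exponential tilting and a local limit theorem. The beta integral for a reciprocal binomial coefficient is classical; we use it much as the Hubbard--Stratonovich transformation is used in statistical physics. Our expansions in products of signs are ordinary Fourier expansions on the cube, and Borb{\'e}nyi and Csikv{\'a}ri~\cite{BC} use closely related ones to count orientations. Finally, for equality in (i) we distinguish two random graph models by a cycle count, as Mossel, Neeman and Sly~\cite{MNS} do for the planted partition model.

Section~\ref{s:preliminaries} collects the background. In Section~\ref{s:first} we find the expectation of $Y$ and its joint moments with the cycle counts, and prove Theorem~\ref{thm:main}(i). Section~\ref{s:second} treats the second moment and ends with the proof of Theorem~\ref{thm:main}(ii).

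We first dispose of the degenerate parameters. If $p>d$ then (i) is trivial, and if $p\geq d$ then \eqref{eq:condition} fails. If $d=2p$ then an Eulerian orientation gives (ii), while the hypothesis of (i) fails because $\binom{2p}{p}\geq 2^p$. If $d/2<p\leq d$ then we may replace $p$ by the smaller number $d-p$, since this preserves $\binom dp$, condition \eqref{eq:condition} and the set of $p$-orientations. So from now on $0\leq p<d/2$, with $p\geq 1$ in part (ii).

\section{Preliminaries}\label{s:preliminaries}

Define
\begin{equation}\label{eq:kappa}
\kappa:=\frac{(d-2p)^2-d}{d(d-1)},\qquad \rho:=(d-1)\kappa^2,
\end{equation}
so that \eqref{eq:condition} says exactly that $\rho<1$. The assumption $p\leq 4$ will be used only through the following inequality.

\begin{lemma}\label{lem:range}
If $1\leq p\leq 4$, $d>2p$ and $\rho<1$ then
\begin{equation}\label{eq:size}
2^{d+2}\leq d(d+2)\binom dp.
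\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{eq:condition} implies that $(1-2p/d)^2<(1+\sqrt{d-1})/d$. For $d>2p$ the left side increases with $d$ and the right side decreases, and the inequality fails at $(d,p)=(7,1)$, $(11,2)$, $(15,3)$ and $(18,4)$. Hence $d\leq 6,10,14,17$ for $p=1,2,3,4$, respectively.

For fixed $p$, the right side of \eqref{eq:size} is a product of positive linear functions of $d$, so its logarithm is concave. The logarithm of the left side is linear. It therefore suffices to check the two ends of each range of $d$, which is done in Table~\ref{t:ends}.
\end{proof}

\begin{table}[ht!]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|cc|cc|cc|cc|}
\hline
$(d,p)$ & $(3,1)$ & $(6,1)$ & $(5,2)$ & $(10,2)$ & $(7,3)$ & $(14,3)$ & $(9,4)$ & $(17,4)$\\ \hline
$2^{d+2}$ & 32 & 256 & 128 & 4096 & 512 & 65536 & 2048 & 524288\\
$d(d+2)\binom dp$ & 45 & 288 & 350 & 5400 & 2205 & 81536 & 12474 & 768740\\ \hline
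\end{tabular}
\caption{The two sides of \eqref{eq:size} at the ends of each range.}\label{t:ends}
\end{table}

We work in the configuration model~\cite{bollobas}; see~\cite[Section~2]{wormald} for the facts recalled here. Put $N:=dn/2$. The $2N$ elements of $[n]\times[d]$ are called \emph{points}, and the sets $\{v\}\times[d]$ are called \emph{cells}. A \emph{pairing} is a perfect matching of the points, and there are $M:=(2N)!/(2^NN!)$ pairings. Let $F$ be a uniformly random one. Contracting the cells turns $F$ into a $d$-regular multigraph. This multigraph is simple with probability tending to $e^{(1-d^2)/4}>0$, and given that it is simple it is distributed as $\mathcal{G}_{n,d}$. So it is enough to prove both parts of Theorem~\ref{thm:main} for this multigraph.

Let $X_i$ be its number of $i$-cycles, where loops are 1-cycles and two parallel edges form a 2-cycle. For each fixed $k$, the variables $X_1,\ldots,X_k$ converge jointly in distribution to independent Poisson variables with means
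\begin{equation}\label{eq:lambda}
\lambda_i:=\frac{(d-1)^i}{2i}.
\end{equation}

\subsection{Small subgraph conditioning}

The method is due to Robinson and Wormald~\cite{RW}; see also Janson~\cite{janson}. We need the following case of~\cite[Theorem~4.1]{wormald}, in which $(x)_j$ denotes the falling factorial.

\begin{theorem}\label{thm:sscm}
Fix constants $\lambda_i>0$ and $\delta_i>-1$ for $i\geq 1$. For each $n$, let $Y,X_1,X_2,\ldots$ be nonnegative integer random variables on a common finite probability space, with $\Exp Y>0$. Then a.a.s.\ $Y>0$, provided that the following hold as $n\to\infty$.
\begin{itemize}
\item[\emph{(A1)}] For each $k$, the variables $X_1,\ldots,X_k$ converge jointly in distribution to independent Poisson variables with means $\lambda_1,\ldots,\lambda_k$.
\item[\emph{(A2)}] For each $k$ and all nonnegative integers $j_1,\ldots,j_k$,
\[
\frac{\Exp\big[Y(X_1)_{j_1}\cdots(X_k)_{j_k}\big]}{\Exp Y}\to\prod_{i=1}^k\big(\lambda_i(1+\delta_i)\big)^{j_i}.
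\]
\item[\emph{(A3)}] $\sum_{i\geq1}\lambda_i\delta_i^2<\infty$.
\item[\emph{(A4)}] $\Exp(Y^2)/(\Exp Y)^2\leq\exp\big(\sum_{i\geq1}\lambda_i\delta_i^2\big)+o(1)$.
\end{itemize}
\end{theorem}

\section{The first moment and short cycles}\label{s:first}

We encode an orientation by giving the tail of each pair the sign $+1$ and its head the sign $-1$. Let $\Sigma$ be the set of maps $\sigma$ from the points to $\{-1,1\}$ which have sum $\pm(d-2p)$ on every cell and total sum zero. Say that $\sigma$ \emph{orients} a set of pairs if each of these pairs contains one point of each sign. The $p$-orientations of $F$ are then the elements of $\Sigma$ which orient $F$, and we let $Y$ be their number.

Since $d-2p>0$, exactly half of the cells have positive sum under any $\sigma\in\Sigma$. Hence $|\Sigma|=\binom{n}{n/2}\binom dp^n$, and a uniformly random $\sigma\in\Sigma$ is obtained by giving cell $v$ the vector of signs
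\begin{equation}\label{eq:product}
\varepsilon_v\,\eta^{(v)}.
\end{equation}
Here $\varepsilon\in\{-1,1\}^n$ is uniform subject to having sum zero, each $\eta^{(v)}$ is a copy of a vector $\eta\in\{-1,1\}^d$ which is uniform subject to having sum $d-2p$, and these $n+1$ vectors are independent.

For a vector of signs $\xi$ and a set of indices $T$, write $\xi_T:=\prod_{x\in T}\xi_x$. Squaring $\sum_j\eta_j=d-2p$ and using symmetry gives
\begin{equation}\label{eq:eta}
\Exp(\eta_j\eta_\ell)=\kappa\qquad(j\neq\ell).
\end{equation}
Similarly, comparing coefficients in $\prod_v(1+z\varepsilon_v)=(1-z^2)^{n/2}$ shows that, for $U\subseteq[n]$,
\begin{equation}\label{eq:epsilon}
\Exp\,\varepsilon_U=
\begin{cases}
(-1)^j\binom{n/2}{j}\big/\binom{n}{2j} & \text{if } |U|=2j,\\
0 & \text{if $|U|$ is odd.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:first}
We have $\Exp Y\sim\sqrt d\,\big(2^{1-d/2}\binom dp\big)^n$.
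\end{lemma}

\begin{proof}
Each $\sigma\in\Sigma$ has $N$ points of each sign, so it orients $F$ with probability
\begin{equation}\label{eq:q}
q:=\frac{N!}{M}=2^N\binom{2N}{N}^{-1}\sim 2^{-N}\sqrt{\pi N}.
\end{equation}
Now use $\Exp Y=q\,|\Sigma|$ and $\binom{n}{n/2}\sim 2^n/\sqrt{\pi n/2}$.
\end{proof}

\subsection{Joint moments with short cycles}

\begin{lemma}\label{lem:cycles}
Condition \emph{(A2)} holds with $\lambda_i$ as in \eqref{eq:lambda} and $\delta_i:=(-\kappa)^i$.
\end{lemma}

\begin{proof}
Let $H$ be a set of $m=O(1)$ disjoint pairs of points. Any $\sigma\in\Sigma$ which orients $H$ orients exactly $(N-m)!$ pairings containing $H$. So, with $\sigma$ uniform in $\Sigma$,
\begin{equation}\label{eq:weight}
\frac{\Exp[Y\one_{H\subseteq F}]}{\Exp Y}
=\frac{\Pr(\sigma\text{ orients }H)}{(N)_m}
=\frac{1+o(1)}{(dn)^m}\;\Exp\prod_{\{x,x'\}\in H}(1-\sigma_x\sigma_{x'}).
\end{equation}

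Suppose that $H$ is a union of cycles, no two sharing a cell, with $j_i$ cycles of length $i$ for $1\leq i\leq k$. Expand the product in \eqref{eq:weight} as a sum over subsets $J\subseteq H$. Given $J$, let $U$ be the set of cells containing exactly one point covered by $J$. If $U\neq\emptyset$ then, by \eqref{eq:product} and \eqref{eq:epsilon}, the expectation of the term indexed by $J$ has absolute value at most $|\Exp\,\varepsilon_U|=O(1/n)$. We have $U=\emptyset$ exactly when $J$ is a union of some of the cycles. In that case $J$ covers two points in each of $|J|$ cells, and the term has expectation $(-\kappa)^{|J|}$ by \eqref{eq:eta}. Therefore
\[
\Exp\prod_{\{x,x'\}\in H}(1-\sigma_x\sigma_{x'})=\prod_{i=1}^k(1+\delta_i)^{j_i}+O(1/n).
\]

Now $\prod_i(X_i)_{j_i}$ counts lists of distinct cycles of $F$ consisting of $j_1$ cycles of length 1, then $j_2$ of length 2, and so on. With $m=\sum_i ij_i$, the number of possible lists in which no two cycles share a cell is
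\[
\frac{(n)_m\,\big(d(d-1)\big)^m}{\prod_i(2i)^{j_i}}\sim(dn)^m\prod_{i=1}^k\lambda_i^{j_i}.
\]
Summing \eqref{eq:weight} over these lists gives the limit in (A2). In any other list, the union of the cycles has minimum degree at least 2 and a vertex of degree at least 3. If it has $m'$ pairs then it therefore meets at most $m'-1$ cells. For each $m'\leq m$ there are $O(n^{m'-1})$ such lists, and each contributes $O(n^{-m'})$ by \eqref{eq:weight}, so their total contribution is $O(1/n)$.
\end{proof}

These two lemmas already give the negative half of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $\binom dp<2^{d/2-1}$ then $\Pr(Y>0)\leq\Exp Y\to0$ by Lemma~\ref{lem:first}.

Suppose that $\binom dp=2^{d/2-1}$, so $d$ is even and $p\geq1$. The exponent of 2 in $\binom dp$ is
\[
\sum_{j\geq1}\big(\lfloor d/2^j\rfloor-\lfloor p/2^j\rfloor-\lfloor(d-p)/2^j\rfloor\big)\leq\log_2d,
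\]
since each term is at most 1 and those with $2^j>d$ vanish. Thus $\binom dp\leq d$, which forces $p=1$ and $d=2^{d/2-1}$, that is, $d=8$. Then $\Exp Y\to\sqrt8$, $\kappa=1/2$ and $\lambda_i\delta_i^2=(7/4)^i/(2i)$.

Fix an even $i$, so that $0<\delta_i<1$, and let $B$ be the event $X_i\geq\lambda_i(1+\delta_i/2)$. Under $\Pr$, the variable $X_i$ is asymptotically Poisson with mean $\lambda_i$. Under the measure $\Pr^*(A):=\Exp[Y\one_A]/\Exp Y$, its mean and variance both tend to $\lambda_i(1+\delta_i)$, by Lemma~\ref{lem:cycles}. Chebyshev's inequality, applied under each measure, gives
\[
\Pr(Y>0)\leq\Pr(B)+\Exp[Y\one_{B^c}]=\Pr(B)+\Pr^*(B^c)\,\Exp Y\leq\frac{4+8\sqrt8}{\lambda_i\delta_i^2}+o(1).
\]
As $\lambda_i\delta_i^2\to\infty$ with $i$, it follows that $\Pr(Y>0)\to0$.
\end{proof}

\section{The second moment}\label{s:second}

Let $\sigma$ and $\sigma'$ be independent uniform elements of $\Sigma$, and define
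\[
\Phi_n(t):=\Exp\prod_x(1+t\sigma_x\sigma'_x),
\]
where $x$ runs over all $2N$ points. This polynomial is nonnegative on $[-1,1]$, and it controls the second moment.

\begin{lemma}\label{lem:integral}
We have
\[
\frac{\Exp(Y^2)}{(\Exp Y)^2}\leq(1+o(1))\sqrt{\frac N\pi}\int_{-1}^1\frac{\Phi_n(t)}{(1+t^2)^N}\,\mathrm{d}t.
\]
\end{lemma}

\begin{proof}
Call $(\sigma_x,\sigma'_x)$ the type of the point $x$, and let $a$ be the number of points of type $(+,+)$. Since $\sigma$ and $\sigma'$ each have $N$ points of each sign, there are $a$ points of type $(-,-)$ and $N-a$ points of each of the types $(+,-)$ and $(-,+)$. A pairing is oriented by both $\sigma$ and $\sigma'$ exactly when it matches every point to one of the opposite type, and there are $a!\,(N-a)!$ such pairings. Hence
\begin{equation}\label{eq:overlap}
\frac{\Exp(Y^2)}{(\Exp Y)^2}=\frac{\Exp\big[a!\,(N-a)!\big]}{q^2M}=\frac1q\,\Exp\left[\binom Na^{-1}\right].
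\end{equation}
In Euler's beta integral, substitute
\[
y=\frac{(1+t)^2}{2(1+t^2)},\qquad 1-y=\frac{(1-t)^2}{2(1+t^2)},\qquad \mathrm{d}y=\frac{1-t^2}{(1+t^2)^2}\,\mathrm{d}t,
\]
where $-1\leq t\leq1$. Since $0\leq\mathrm{d}y/\mathrm{d}t\leq1$, we obtain
\[
\binom Na^{-1}=(N+1)\int_0^1y^a(1-y)^{N-a}\,\mathrm{d}y
\leq\frac{N+1}{2^N}\int_{-1}^1\frac{(1+t)^{2a}(1-t)^{2N-2a}}{(1+t^2)^N}\,\mathrm{d}t.
\]
The numerator of the last integrand is $\prod_x(1+t\sigma_x\sigma'_x)$, because $\sigma$ and $\sigma'$ agree at exactly $2a$ points. Take expectations and insert the result into \eqref{eq:overlap}, noting that $(N+1)/(2^Nq)\sim\sqrt{N/\pi}$ by \eqref{eq:q}.
\end{proof}

\subsection{Bounding the integrand}

If $\xi$ and $\xi'$ are independent, identically distributed vectors of signs, then expanding the product gives
\begin{equation}\label{eq:squares}
\Exp\prod_x(1+t\xi_x\xi'_x)=\sum_T(\Exp\,\xi_T)^2\,t^{|T|},
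\end{equation}
where $T$ runs over all sets of indices. We use this identity twice, once for $\eta$ and once for $\varepsilon$.

Let $\eta'$ be an independent copy of $\eta$. The analogue of $\Phi_n$ for a single cell is
\[
f(t):=\Exp\prod_{j=1}^d(1+t\eta_j\eta'_j).
\]
Write $f=g+h$, where $g$ is an even polynomial and $h$ is an odd one. By \eqref{eq:squares}, all coefficients of $g$ and $h$ are nonnegative, and by \eqref{eq:eta} the coefficient of $t^2$ is $\binom d2\kappa^2=d\rho/2$. Moreover, $f(1)=2^d\,\Pr(\eta=\eta')=2^d/\binom dp$ and $f(-1)=2^d\,\Pr(\eta=-\eta')=0$. Therefore
\begin{equation}\label{eq:g}
g(t)=1+\frac{d\rho}{2}\,t^2+O(t^4),\qquad g(1)=2^{d-1}\binom dp^{-1}.
\end{equation}

If the signs $\varepsilon_v$ were independent then $\Phi_n$ would equal $g^n$. The next lemma shows that their dependence costs very little.

\begin{lemma}\label{lem:cells}
There is a constant $C=C(d,p)$ such that, for $|t|\leq1$,
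\[
\Phi_n(t)\leq g(t)^n\,\big(1+C(t^2+nt^4)\big).
\]
\end{lemma}

\begin{proof}
Put $r:=h(t)/g(t)$, noting that $g(t)\geq1$. Then $|r|\leq h(1)\,|t|$. Also $|r|\leq1$, because $g(t)\pm h(t)=f(\pm t)\geq0$.

Generate $\sigma$ and $\sigma'$ as in \eqref{eq:product}. Given $\varepsilon$ and $\varepsilon'$ the cells are independent, and cell $v$ contributes the factor $f(\varepsilon_v\varepsilon'_vt)=g(t)(1+r\varepsilon_v\varepsilon'_v)$ to the conditional expectation. So \eqref{eq:squares} and \eqref{eq:epsilon} give
\[
\frac{\Phi_n(t)}{g(t)^n}=\Exp\prod_{v=1}^n(1+r\varepsilon_v\varepsilon'_v)
=\sum_{j=0}^{n/2}\binom{n/2}{j}^2\binom{n}{2j}^{-1}r^{2j}.
\]
Since $\binom{n/2}{j}^2\leq\binom{n}{2j}$ and $|r|\leq 1$, the sum is at most $1+r^2+nr^4$. The bound $|r|\leq h(1)\,|t|$ finishes the proof.
\end{proof}

The following inequality takes the place of the global maximisation in~\cite{GIL}.

\begin{lemma}\label{lem:key}
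Suppose that $\rho<1$ and that \eqref{eq:size} holds. Then, with $c:=2^{-d/2}(1-\rho)$,
\[
\varphi(t):=\frac{g(t)}{(1+t^2)^{d/2}}\leq e^{-ct^2}\qquad\text{for } |t|\leq1.
\]
\end{lemma}

\begin{proof}
Since $(1+t^2)^{d/2}\leq2^{d/2}$ and $1-ct^2\leq e^{-ct^2}$, it suffices to show that
\begin{equation}\label{eq:gap}
(1+t^2)^{d/2}-g(t)\geq(1-\rho)\,t^2.
\end{equation}
If $d=3$ then $g(t)=1+\frac32\rho t^2$, and \eqref{eq:gap} follows from Bernoulli's inequality.

Let $d\geq4$. The coefficients of $g$ are nonnegative, and by \eqref{eq:g} and \eqref{eq:size} their sum is at most $d(d+2)/8$. Replacing each power of $t$ above the fourth by $t^4$ gives
\[
g(t)\leq1+\frac{d\rho}{2}\,(t^2-t^4)+\Big(\frac{d(d+2)}{8}-1\Big)\,t^4.
\]
On the other hand, $(1+u)^{d/2}$ has nonnegative third derivative for $u\geq0$, so Taylor's theorem gives
\[
(1+t^2)^{d/2}\geq1+\frac d2\,t^2+\frac{d(d-2)}{8}\,t^4=1+\frac d2\,(t^2-t^4)+\frac{d(d+2)}{8}\,t^4.
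\]
The left side of \eqref{eq:gap} is thus at least $\frac d2(1-\rho)(t^2-t^4)+t^4\geq(1-\rho)t^2$.
\end{proof}

\subsection{Evaluating the integral}

\begin{lemma}\label{lem:second}
If $\rho<1$ and \eqref{eq:size} holds then $\Exp(Y^2)/(\Exp Y)^2\leq(1-\rho)^{-1/2}+o(1)$.
\end{lemma}

\begin{proof}
Combine Lemmas~\ref{lem:integral} and~\ref{lem:cells}, recall that $N=dn/2$, and put $t=s/\sqrt n$. This gives
\[
\frac{\Exp(Y^2)}{(\Exp Y)^2}\leq(1+o(1))\sqrt{\frac{d}{2\pi}}\int_{-\sqrt n}^{\sqrt n}\varphi\Big(\frac{s}{\sqrt n}\Big)^n\Big(1+\frac{C(s^2+s^4)}{n}\Big)\,\mathrm{d}s.
\]
By \eqref{eq:g} we have $\varphi(t)=1-\frac d2(1-\rho)t^2+O(t^4)$, so the integrand tends to $e^{-d(1-\rho)s^2/2}$ for each fixed $s$. By Lemma~\ref{lem:key} it is bounded by the integrable function $e^{-cs^2}\big(1+C(s^2+s^4)\big)$. Dominated convergence shows that the right side tends to
\[
\sqrt{\frac{d}{2\pi}}\int_{-\infty}^{\infty}e^{-d(1-\rho)s^2/2}\,\mathrm{d}s=(1-\rho)^{-1/2}.\qedhere
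\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We have $\rho<1$ by \eqref{eq:condition}, and \eqref{eq:size} holds by Lemma~\ref{lem:range}. Apply Theorem~\ref{thm:sscm} to $Y$ and the cycle counts $X_i$, with $\lambda_i$ as in \eqref{eq:lambda} and $\delta_i=(-\kappa)^i$. Since $\rho<1$ we have $|\kappa|<1$, so every $\delta_i$ exceeds $-1$. Condition (A1) was recalled in Section~\ref{s:preliminaries}, and (A2) is Lemma~\ref{lem:cycles}. Next,
\[
\sum_{i\geq1}\lambda_i\delta_i^2=\sum_{i\geq1}\frac{\rho^i}{2i}=-\frac12\log(1-\rho),
\]
which proves (A3) and shows that (A4) is the bound in Lemma~\ref{lem:second}. Hence a.a.s.\ $Y>0$. Conditioning on the multigraph being simple, we conclude that a.a.s.\ $\mathcal{G}_{n,d}$ has a $p$-orientation.
\end{proof}

\end{document}
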